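\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\V{\mathcal{V}}
\def\VV{\mathbb{V}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\CT{\mathscr{T}}
\def\CA{\mathscr{A}}
\def\w{\omega}
\def\la{\lambda}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\tH{\mathtt{H}}
\def\br{\mathrm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Infinitesimal Normal Functions and the Rank of a Tube Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, uniform proof of Keast and Kerr's classification of the Hermitian variations of Hodge structure over tube domains which admit an infinitesimal normal function. We also deduce the vanishing of reduced Abel--Jacobi maps for very general Weil and quaternionic abelian varieties of large dimension.
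\end{abstract}

\section{Introduction}\label{S1}

A homologically trivial cycle on a very general fiber of a family of projective manifolds spreads out over an \'etale neighborhood of the base, where its Abel--Jacobi invariant becomes a normal function. Green~\cite{Gre} and Voisin~\cite{Vo} showed how to rule out such functions by linear algebra. The obstruction lies in certain sheaves $\cH^1(j)$, $j\geq0$, built from the derivative of the period map. When one of them is nonzero, the variation of Hodge structure (VHS) is said to admit an \emph{infinitesimal normal function}.

Nori~\cite{No} computed these sheaves for homogeneous variations over Siegel space. His result explains why the Ceresa normal function~\cite{Ce}, which exists over an \'etale neighborhood of $\mathcal{A}_3$, has no analogue over $\mathcal{A}_g$ for $g>3$. Keast and Kerr~\cite{KK} took up the same question for the irreducible real variations $\tilde{\V}^{\la}$, indexed by a highest weight $\la$, over the other irreducible Hermitian symmetric domains~$D$. We reprove their main theorem, together with its converse, in the following form.

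\begin{Theorem*}
Let $D$ be an irreducible tube domain of rank $r$, and $\w$ the fundamental weight at its special node. A variation $\tilde{\V}^{\la}$ of odd level\footnote{The level is the weight of the minimal effective Tate twist, which is the ``weight'' in the statement of~\cite{KK}.} at least $3$ admits an infinitesimal normal function if and only if one of the following holds, with $a$ a positive integer:
\begin{enumerate}
\item[{\rm(i)}] $r=1$ and $\la=(2a+1)\w$;
\item[{\rm(ii)}] $r=2$, so that $D$ belongs to an orthogonal group, and $\la-a\w$ is a spin or half-spin weight;
\item[{\rm(iii)}] $r=3$ and $\la=\w$.
\end{enumerate}
In the numbering of~{\rm\cite{Bo}}, the pairs $(D,\la)$ are therefore\footnote{The value $a=0$, allowed in~\cite{KK}, gives level one. For $\br{II}_4$ the special root is $\sigma_4$, and our entry is the one derived in \cite[Section~3.4]{KK}. The introduction there prints $\w_1+a\w_3$ in place of $\w_3+a\w_4$.}
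\begin{align*}
{\rm(i)}\quad&(\br{III}_1,(2a+1)\w_1);\\
{\rm(ii)}\quad&(\br{III}_2,\w_1+a\w_2),\quad(\br{I}_{2,2},\w_i+a\w_2),\quad(\br{II}_4,\w_i+a\w_4)\qquad(i=1,3),\\
&(\br{IV}_{2n-1},a\w_1+\w_n),\quad(\br{IV}_{2n-2},a\w_1+\w_i)\qquad(i=n-1,n);\\
{\rm(iii)}\quad&(\br{I}_{3,3},\w_3),\quad(\br{II}_6,\w_6),\quad(\br{III}_3,\w_3),\quad(\br{EVII},\w_7).
\end{align*}
\end{Theorem*}

The variations in (iii) are the Calabi--Yau variations of weight three studied in~\cite{FL,Gro}.

The proof in~\cite{KK} applies Kostant's theorem on Lie algebra cohomology~\cite{Ko}, and then derives and solves a separate inequality in the coefficients of $\la$ for each type of domain. We replace both steps. Let $\ell$ be the level and $m$ the coefficient of $\w$ in $\la$. The dual of the representation is a module over a polynomial ring, and its textbook presentation has just one relation of positive degree, namely $m+1$. This shows directly that an infinitesimal normal function exists exactly when
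\[
\ell\leq 2m+1 .
\]
Over a tube domain we also have $\ell\geq rm$, with equality only for $\la=m\w$. The theorem results from comparing the two bounds, and the types of domain are needed only to name the answers.

The ingredients are classical. The passage from $\cH^1(j)$ to a complex of representations is the one used in~\cite{KK,No}. Proposition~\ref{main}, which we prove from scratch, is a small part of Kostant's theorem. Our argument for it amounts to the first step of the Bernstein--Gelfand--Gelfand--Lepowsky resolution~\cite{Le}, read over a polynomial ring as in Enright--Hunziker~\cite{EH}; the resolution itself is not needed. That $\w$ has level $r$ was observed by Gross~\cite{Gro}.

The classification is proved in Sections~\ref{S2} and~\ref{S3}. Section~\ref{S4} recovers its principal application in~\cite{KK}:

\begin{Theorem*}[see Theorem~\ref{abelian}]
The reduced Abel--Jacobi map vanishes, with rational coefficients and in every codimension, for a very general Weil abelian variety of dimension $\geq8$ and for a very general quaternionic abelian variety of dimension $\geq10$.
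\end{Theorem*}

For quaternionic tenfolds this requires an additional argument. The non-tube pair $(\br{II}_5,2\w_5)$ occurs in their middle cohomology and admits an infinitesimal normal function, although it is absent from the list in \cite[Section~3.4]{KK}. We dispose of it using complex conjugation.

\section{Infinitesimal normal functions and relations}\label{S2}

In this section $D$ is any irreducible Hermitian symmetric domain. The first three subsections recall standard material, and the last one locates the nonzero $\cH^1(j)$.

\subsection{Infinitesimal invariants}\label{S2.1}

Let $\V$ be a VHS of weight $-1$, or a complex direct summand of one, with Hodge filtration $\F^{\bullet}$. Filter its holomorphic de Rham complex $C^{\bullet}=(\V\otimes\Omega^{\bullet},\nabla)$ by $F^jC^i=\F^{j-i}\otimes\Omega^i$. The graded pieces are the $\mathcal{O}$-linear complexes
\begin{equation}\label{gr}
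\br{Gr}^j_FC^{\bullet}\colon\quad \br{Gr}_{\F}^{j}\V\longrightarrow\br{Gr}_{\F}^{j-1}\V\otimes\Omega^1\longrightarrow\br{Gr}_{\F}^{j-2}\V\otimes\Omega^2\longrightarrow\cdots,
\end{equation}
whose cohomology sheaves we call $\cH^0(j),\cH^1(j),\dots$.

\begin{Definition}\label{def}
$\V$ \emph{admits an infinitesimal normal function} if $\cH^1(j)\neq0$ for some $j\geq0$.
\end{Definition}

\subsection{Homogeneous variations}\label{S2.2}

We refer to \cite{De,FL} for the following dictionary. The domain $D$ corresponds to a complex simple Lie algebra $\fg$, with simple roots $\sigma_i$ and fundamental weights $\w_i$, together with a special simple root $\sigma=\sigma_{\mathtt I}$ (one with coefficient $1$ in the highest root). Put $\w=\w_{\mathtt I}$, and define $\tH$ in the Cartan subalgebra by\footnote{This is $-\mathtt{E}$ in the notation of~\cite{KK}.}
\[
\sigma(\tH)=2,\qquad \sigma_i(\tH)=0\quad(i\neq\mathtt I).
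\]
The sum $\fu$ of the positive root spaces splits as $\fn\oplus\fu_0$, where $\operatorname{ad}\tH$ is $2$ on $\fn$ and $0$ on $\fu_0$. In particular $\fn$ is abelian.

Let $V^{\la}$ be the irreducible representation of highest weight $\la=\sum m_i\w_i$. Set
\[
m:=m_{\mathtt I},\qquad \ell:=\la(\tH),\qquad p_0:=-\tfrac12(\ell+1),
\]
and assume that $\ell$ is odd. Then $V^{\la}$ defines a homogeneous complex variation $\V^{\la}$ of weight $-1$. At the base point $o\in D$, its piece of type $(p,-p-1)$ is the eigenspace on which $\tH=-2p-1$, and $p_0<0$ is the least $p$ that occurs. The complex conjugate of $V^{\la}$ is isomorphic to its dual $V^{\tau\la}$, where $-\tau$ is the longest element of the Weyl group. The irreducible real variation $\tilde{\V}^{\la}$ has complexification $\V^{\la}$ or $\V^{\la}\oplus\V^{\tau\la}$, and level $\max\{\la(\tH),(\tau\la)(\tH)\}$.

By homogeneity the maps in \eqref{gr} have constant rank, so we may compute at $o$. In the chart $x\mapsto\exp(x)o$, with $x\in\fn$ small, the Hodge flag is $\exp(x)\F^{\bullet}_o$. Hence $T_oD=\fn$, and the differential of \eqref{gr} is given by the action of $\fn$ on $V^{\la}$. Write $M=\bigoplus_{k\geq0}M_k$ for the dual of $V^{\la}$, graded so that $\tH=2k-\ell$ on $M_k$. For $j=p_0+k$, the first three terms of \eqref{gr} at $o$ are dual, up to sign, to
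\begin{equation}\label{koszul}
\begin{gathered}
\textstyle\bigwedge^2\fn\otimes M_{k-2}\longrightarrow\fn\otimes M_{k-1}\longrightarrow M_k,\\
x\wedge y\otimes z\mapsto x\otimes yz-y\otimes xz,\qquad x\otimes z\mapsto xz.
\end{gathered}
\end{equation}

\subsection{Presentation of finite-dimensional representations}\label{S2.3}

Let $U$ be the enveloping algebra of $\fu$, let $X_i\in\fu$ be a root vector for $\sigma_i$, and let $v\in M_0$ be a nonzero vector of the lowest weight $-\la$. The next lemma goes back to Harish-Chandra; see \cite[Section~21.4]{Hu}. We include the usual proof.

\begin{Lemma}\label{pres}
The map $u\mapsto uv$ identifies $M$ with $U/J$, where $J=\sum_iUX_i^{m_i+1}$.
\end{Lemma}

\begin{proof}
Regard $U$ as the Verma module of lowest weight $-\la$. The vector $X_i^{m_i+1}$ is killed by the root space of $-\sigma_i$ by the $\mathfrak{sl}_2$ relations, and by the other negative simple root spaces because they commute with $X_i$. So $J$ is a proper $\fg$-submodule. The vectors of $U/J$ which generate a finite-dimensional module under the $i$-th simple $\mathfrak{sl}_2$ form a $\fg$-submodule. This submodule contains $1$, so it is everything. Hence the Weyl group permutes the weights of $U/J$. Only finitely many antidominant weights are $\geq-\la$, and the weight spaces have finite dimension, so $\dim U/J<\infty$. Being generated by a lowest weight vector, $U/J$ is irreducible by complete reducibility.
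\end{proof}

\subsection{The main calculation}\label{S2.4}

\begin{Proposition}\label{main}
The complex \eqref{koszul} is exact in the middle if and only if $k\neq m+1$. Its second map is onto for $k\neq0$.
\end{Proposition}

\begin{proof}
Grade $U$ by $\deg\fn=1$ and $\deg\fu_0=0$, so that $M_k=U_kv$. By Poincar\'e--Birkhoff--Witt, $U=\CC[x_1,\dots,x_d]\otimes U(\fu_0)$, where $x_1,\dots,x_d$ is a basis of $\fn$. Thus $U_k=\fn U_{k-1}$ for all $k\neq0$, which gives the second assertion. Since the generators of the left ideal $J$ have degrees $0$ and $m+1$, it also gives
\[
J_k=\fn J_{k-1}\qquad\text{for }k\neq0,\,m+1.
\]

The middle term of \eqref{koszul} is zero for $k\leq0$. Let $k>0$, $k\neq m+1$, and let $\sum x_s\otimes u_sv$ be a cycle, with $u_s\in U_{k-1}$. Then $\sum x_su_s$ lies in $J_k=\fn J_{k-1}$. After changing the $u_s$ by elements of $J_{k-1}$, we may assume that $\sum x_su_s=0$ in $U$. This is an identity between vector-valued polynomials, so
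\[
u_s=\sum_tx_tu_{st},\qquad\text{where}\quad u_{st}:=\frac1k\Big(\frac{\partial u_s}{\partial x_t}-\frac{\partial u_t}{\partial x_s}\Big)=-u_{ts}.
\]
(Differentiate the identity and use Euler's formula.) Our cycle is therefore the boundary of $\sum_{s<t}x_s\wedge x_t\otimes u_{st}v$.

For $k=m+1$, put $X=X_{\mathtt I}$. By $\mathfrak{sl}_2$-theory, $X\otimes X^mv$ is a nonzero cycle, of weight $-\la+(m+1)\sigma$. Of any two distinct roots of $\fn$, at least one involves a simple root other than $\sigma$. So this weight does not occur in $\bigwedge^2\fn\otimes M$, and the cycle is not a boundary.
\end{proof}

Dualizing, we obtain the

\begin{Theorem}\label{criterion}
For $\V^{\la}$ we have $\cH^0(j)=0$ unless $j=p_0$, and $\cH^1(j)\neq0$ precisely for\footnote{This integer is the invariant $\mu(\la)$ of~\cite{KK}, so Definition~\ref{def} agrees with their condition $\mu(\la)\geq0$.} $j=p_0+m+1$. In particular, $\V^{\la}$ admits an infinitesimal normal function if and only if
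\begin{equation}\label{ineq}
\ell\leq2m+1.
\end{equation}
\end{Theorem}

\section{Analysis of the tube domains}\label{S3}

We need one standard property of a tube domain of rank $r$ (cf.~\cite{KW}):
\begin{equation}\label{tube}
\tH=\gamma_1^{\vee}+\dots+\gamma_r^{\vee}
\end{equation}
for some mutually orthogonal roots $\gamma_i$ of $\fn$, all of the same length as $\sigma$. The table, which fixes our notation, exhibits such roots in the coordinates of~\cite{Bo}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
D&(\fg,\sigma)&\text{rank}&\gamma_i\\
\hline\hline
\br{I}_{r,r}&(A_{2r-1},\sigma_r)&r\geq2&e_i-e_{r+i}\\
\br{II}_{2r}&(D_{2r},\sigma_{2r})&r\geq2&e_{2i-1}+e_{2i}\\
\br{III}_r&(C_r,\sigma_r)&r\geq1&2e_i\\
\br{IV}_{2n-1},\ \br{IV}_{2n-2}&(B_n,\sigma_1),\ (D_n,\sigma_1)&2&e_1\pm e_2\\
\br{EVII}&(E_7,\sigma_7)&3&e_6\pm e_5,\ e_8-e_7\\
\hline
\end{array}
\]

\begin{proof}[Proof of the classification]
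The product of the reflections in the $\gamma_i$ sends the dominant element $\tH$ to $-\tH$. Hence $\tau$ fixes $\tH$, and with it $\sigma$. So $\la$ and $\tau\la$ have the same $\ell$ and the same $m$. It follows that $\tilde{\V}^{\la}$ has level $\ell$, and admits an infinitesimal normal function exactly when \eqref{ineq} holds.

Each $\gamma_i$ contains $\sigma$ with coefficient one and has the length of $\sigma$. Thus $\w(\gamma_i^{\vee})=1$, and $\w(\tH)=r$ by \eqref{tube}. Write $\la=m\w+\la'$, so that
\[
\ell=rm+\ell',\qquad\ell':=\la'(\tH).
\]
The integer $\ell'$ is the largest eigenvalue of the traceless operator $\tH$ on $V^{\la'}$, so it is positive unless $\la'=0$. Condition \eqref{ineq} now reads
\begin{equation}\label{rank}
(r-2)m+\ell'\leq1.
\end{equation}
Since $\ell\geq3$, it forces $m\geq1$. There are three possibilities.

If $r=1$, then $\fg=\mathfrak{sl}_2$ and $\la'=0$. Condition \eqref{rank} always holds, and $m=\ell$ is odd. This is~(i).

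If $r=2$, then $\ell'$ is odd, and \eqref{rank} says that $\ell'=1$. Every tube domain of rank two is of type~$\br{IV}$, since $\br{III}_2\cong\br{IV}_3$, $\br{I}_{2,2}\cong\br{IV}_4$ and $\br{II}_4\cong\br{IV}_6$. There $\tH=2e_1$, and the dominant weights with first coordinate $\frac12$ are the spin or half-spin weights $(\frac12,\dots,\frac12,\pm\frac12)$, with sign $+$ for $B_n$. This is~(ii). For $\br{III}_2$ the spin weight is $\w_1$; for $\br{I}_{2,2}$ and $\br{II}_4$ the half-spin weights are $\w_1$ and $\w_3$.

If $r\geq3$, the only solution of \eqref{rank} is $r=3$, $m=1$, $\la'=0$. This is~(iii).
\end{proof}

\section{Weil and quaternionic abelian varieties}\label{S4}

Let $\mathrm{X}=\Gamma\backslash D$, where $\Gamma$ is a torsion-free congruence subgroup of a $\QQ$-group $G$. Let $\CA\to\mathrm{X}$ be an abelian scheme whose relative $H^1$ is the homogeneous variation attached to a $\QQ$-representation $W$ of $G$. Following~\cite{KK}, we call $\CA$ a universal
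\begin{itemize}
\item \emph{Weil} abelian $2r$-fold if $D=\br{I}_{r,r}$, $G_{\RR}=\br{SU}(r,r)$ and $W_{\CC}=V^{\w_1}\oplus V^{\w_{2r-1}}$;
\item \emph{quaternionic} abelian $2n$-fold if $D=\br{II}_n$, $G_{\RR}=\br{SO}^*(2n)$ and $W_{\CC}=V^{\w_1}\oplus V^{\w_1}$.
\end{itemize}
For a $\QQ$-VHS $\V$ of weight $-1$ with local system $\VV$, a \emph{normal function} (modulo torsion) is a section of $\V/(\F^0+\VV)$ whose local lifts have derivative in $\F^{-1}\otimes\Omega^1$. It is \emph{admissible} if the corresponding extension of $\QQ(0)$ by $\V$ is an admissible variation of mixed Hodge structure, as is the case when it comes from a cycle~\cite{Sa}. The \emph{reduced} Abel--Jacobi map of a variety $A$ takes values in the Jacobian of the quotient of $H^{2k-1}(A,\QQ(k))$ by its largest Hodge substructure of level one.

\begin{Theorem}\label{abelian}
Let $\CA$ be Weil of dimension $\geq8$ or quaternionic of dimension $\geq10$. Let $\V$ be the variation of weight $-1$ attached to a $\QQ$-irreducible summand $V$ of an odd tensor power of $W$, and suppose its level exceeds one. Then every admissible normal function of $\V$ over a connected \'etale neighborhood $\CT\to\mathrm{X}$ is zero. Except for quaternionic tenfolds, this holds without admissibility. In all cases, the reduced Abel--Jacobi maps of a very general fiber of $\CA$ vanish.
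\end{Theorem}

\begin{proof}
Since $V$ is irreducible of level $>1$, we have $\operatorname{Hom}_G(W,V)=0$. So $V_{\CC}$ and $W_{\CC}$ have no common constituent. Suppose that a constituent $V^{\la}$ of $V_{\CC}$ satisfies \eqref{ineq}.

In the Weil case $r\geq4$, so \eqref{rank} gives $m=0$ and $\ell=1$. As $\w_i(\tH)=\min\{i,2r-i\}$, this makes $V^{\la}$ a constituent of $W_{\CC}$, which is impossible.

In the quaternionic case $\sigma=e_{n-1}+e_n$ and $\tH=\sum e_i$, while $\la=\sum\la_ie_i$ with integers $\la_1\geq\dots\geq\la_{n-1}\geq|\la_n|$. Condition \eqref{ineq} becomes
\[
\la_1+\dots+\la_{n-4}+(\la_{n-3}-\la_{n-1})+(\la_{n-2}-\la_n)\leq1.
\]
All the terms are nonnegative and $\la_1\geq1$, so $\la_1=1$ and the other terms vanish. Since $\la\neq\w_1$, this leaves only $n=5$ and $\la=(1,1,1,1,1)=2\w_5$. The conjugate weight $(1,1,1,1,-1)$ is not a solution.

Let $V'$ be the sum of the isotypic components of $V_{\CC}$ which violate \eqref{ineq}, and denote projection to $V'$ by a prime. We have shown that $V_{\CC}=V'+\overline{V'}$, and that $V_{\CC}=V'$ except for quaternionic tenfolds. Note also that $H^0(\CT,\VV)=0$, because the image of $\pi_1(\CT)$ has finite index in $\Gamma$ and so is Zariski dense in $G$ by Borel's density theorem.

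We now argue as in~\cite{Gre,Vo}. Let $\nu$ be a normal function with local lifts $\nu_{\alpha}$, and write $\nu_{\alpha}-\nu_{\beta}=q_{\alpha\beta}+f_{\alpha\beta}$ with $q_{\alpha\beta}\in\VV$ and $f_{\alpha\beta}\in\F^0$. As $\VV\cap\F^0=0$, the $q_{\alpha\beta}$ define a class $[\nu]\in H^1(\CT,\VV)$. By Theorem~\ref{criterion}, the graded pieces of $F^0C^{\bullet}(\V')$ are exact in degrees $0$ and $1$, and hence so is the complex itself. Exactness in degree $1$ lets us choose the lifts with $\nu'_{\alpha}$ flat. Then $f'_{\alpha\beta}$ is flat, so it vanishes by exactness in degree $0$. Thus $q'_{\alpha\beta}=\nu'_{\alpha}-\nu'_{\beta}$, and the $V'$-component of $[\nu]$ is zero. Since $[\nu]$ is real, its $\overline{V'}$-component is zero too. Therefore $[\nu]=0$.

If $V_{\CC}=V'$, we can now adjust the flat lifts $\nu_{\alpha}$ by sections of $\VV$ so that they glue. The resulting global flat section is zero, and so $\nu=0$.

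If instead $\nu$ is admissible, let $\mathbb{E}$ be its extension of $\QQ(0)$ by $\VV$. From $[\nu]=0$ and $H^0(\CT,\VV)=0$ we see that $H^0(\CT,\mathbb{E})$ maps isomorphically onto $\QQ(0)$. The theorem of the fixed part~\cite{SZ} says that the global flat sections of an admissible variation form a constant subvariation. This subvariation splits the extension, so again $\nu=0$.

Finally, a homologically trivial cycle of codimension $k$ on a very general fiber spreads out over some $\CT$, giving an admissible normal function for $\bigwedge^{2k-1}W$. Its components in the irreducible summands of level $>1$ vanish. The other summands are killed in forming the reduced Abel--Jacobi map.
\end{proof}

\begin{Remark}
Admissibility cannot be dropped for quaternionic tenfolds, so it should be added to \cite[Theorem~3.3]{KK} when $n=5$. Indeed, suppose $\la$ satisfies \eqref{ineq}. By Theorem~\ref{criterion}, the complex $F^{p_0+1}C^{\bullet}/F^0C^{\bullet}$ of $\V^{\la}$ is exact in degrees $0$ and $1$. Hence
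\[
\cH^0\big(C^{\bullet}/F^0C^{\bullet}\big)\cong\cH^0\big(\br{Gr}_F^{p_0}C^{\bullet}\big)=\br{Gr}_{\F}^{p_0}\V^{\la}
\]
(compare Faltings' dual BGG complex~\cite{Fa}). In other words, every holomorphic section of the lowest Hodge bundle lifts uniquely to a horizontal section of $\V^{\la}/\F^0$. Apply this to $V^{2\w_5}\subset\bigwedge^5V^{\w_1}\subset\bigwedge^5W_{\CC}$ over an affine $\CT$. Nonzero holomorphic sections exist, and they give nonzero normal functions because $H^0(\CT,\VV)=0$.
\end{Remark}

\begin{thebibliography}{99}
\small

\bibitem{Bo} Bourbaki N., \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem{Ce} Ceresa G., $C$ is not algebraically equivalent to $C^-$ in its Jacobian, \emph{Ann. of Math.} \textbf{117} (1983), 285--291.

\bibitem{De} Deligne P., Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques, \emph{Proc. Sympos. Pure Math.} \textbf{33}, Part~2, Amer. Math. Soc., 1979, 247--289.

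\bibitem{EH} Enright T.J., Hunziker M., Resolutions and Hilbert series of determinantal varieties and unitary highest weight modules, \emph{J.~Algebra} \textbf{273} (2004), 608--639.

\bibitem{Fa} Faltings G., On the cohomology of locally symmetric Hermitian spaces, \emph{Lecture Notes in Math.} \textbf{1029}, Springer, 1983, 55--98.

\bibitem{FL} Friedman R., Laza R., Semialgebraic horizontal subvarieties of Calabi--Yau type, \emph{Duke Math.~J.} \textbf{162} (2013), 2077--2148, arXiv:1109.5632.

\bibitem{Gre} Green M.L., Griffiths' infinitesimal invariant and the Abel--Jacobi map, \emph{J.~Differential Geom.} \textbf{29} (1989), 545--555.

\bibitem{Gro} Gross B.H., A remark on tube domains, \emph{Math. Res. Lett.} \textbf{1} (1994), 1--9.

\bibitem{Hu} Humphreys J.E., \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics~9, Springer, 1972.

\bibitem{KK} Keast R., Kerr M., Normal functions over locally symmetric varieties, \emph{SIGMA} \textbf{14} (2018), 116, 18~pages, arXiv:1503.08355.

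\bibitem{KW} Kor\'anyi A., Wolf J.A., Realization of Hermitian symmetric spaces as generalized half-planes, \emph{Ann. of Math.} \textbf{81} (1965), 265--288.

\bibitem{Ko} Kostant B., Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} \textbf{74} (1961), 329--387.

\bibitem{Le} Lepowsky J., A generalization of the Bernstein--Gelfand--Gelfand resolution, \emph{J.~Algebra} \textbf{49} (1977), 496--511.

\bibitem{No} Nori M.V., Algebraic cycles and Hodge theoretic connectivity, \emph{Invent. Math.} \textbf{111} (1993), 349--373.

\bibitem{Sa} Saito M., Admissible normal functions, \emph{J.~Algebraic Geom.} \textbf{5} (1996), 235--276.

\bibitem{SZ} Steenbrink J., Zucker S., Variation of mixed Hodge structure.~I, \emph{Invent. Math.} \textbf{80} (1985), 489--542.

\bibitem{Vo} Voisin C., Une remarque sur l'invariant infinit\'esimal des fonctions normales, \emph{C.~R. Acad. Sci. Paris S\'er.~I Math.} \textbf{307} (1988), 157--160.

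\end{thebibliography}

\end{document}
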